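\documentclass[12pt]{amsart}

\usepackage{amsthm,amssymb,amsmath}
\usepackage{hyperref}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\cM{\mathcal M}
\def\su{\mathsf u}
\def\sv{\mathsf v}
\def\sa{\mathsf a}
\def\so{\mathsf o}
\def\spl{\mathsf p}
\def\sq{\mathsf q}
\DeclareMathOperator{\acc}{acc}
\DeclareMathOperator{\inv}{inv}

\newtheorem{theorem}{\emph{Theorem}}
\newtheorem{proposition}{\emph{Proposition}}

\begin{document}

\title[Open ASEP and undecidable phase diagrams]{Asymmetric Simple Exclusion Process with open boundaries and undecidable phase diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the phase diagram of the multi-species Asymmetric Simple Exclusion Process with open boundaries cannot be computed. For any asymmetry $0<t<1$ and any effectively open set $U\subset[0,1]^d$ we construct boundary rates, affine in a parameter $\theta\in[0,1]^d$, and fix the densities of the conserved classes of particles so that the steady current has a thermodynamic limit for every $\theta$. The limit is an explicit positive constant on $U$ and vanishes elsewhere. It follows that, for a fixed number of species, it is undecidable whether the system conducts, and that every open set occurs as a conducting phase.
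\end{abstract}

\maketitle

\section{Introduction}

In the Asymmetric Simple Exclusion Process (ASEP) with $r$ species, each of the sites $1,\dots,N$ carries one of $r$ linearly ordered labels. Vacancies count as a species. Neighboring particles are exchanged with rates
\be\label{bulk}
\sigma\sigma'\xrightarrow{\ 1\ }\sigma'\sigma,\qquad
\sigma'\sigma\xrightarrow{\ t\ }\sigma\sigma'\qquad(\sigma>\sigma'),
\ee
where $0<t<1$. In the open system two reservoirs replace the label of the first and of the last site, with rates that depend only on the old and the new label. The central problem is to find the \emph{phase diagram}, that is, the steady currents and densities for $N\to\infty$ as functions of the boundary rates.

For $r=2$ there are three phases \cite{liggett,dehp}, and they are explained by the extremal current principle \cite{krug,ps}. For $r=3$, with a conserved number of second class particles, the phase diagram was found by Uchiyama \cite{uchiyama}. Cantini \cite{cantini} rederived it after expressing the steady state through Koornwinder polynomials. This connection extends to any number of species \cite{cgdw}, and other integrable reservoirs and exact phase diagrams are known \cite{cfrv,ayyerroy}. The exact diagrams consist of finitely many regions with simple algebraic descriptions.

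Much less is understood for general boundary rates. Already for $r=3$ new phenomena appear, such as the symmetry breaking observed in \cite{efgm}. The problem of finding a principle that selects the steady state of a system with many species was raised in \cite[Section 1.1]{schutz}. Hydrodynamic approaches to it have been developed in \cite{cz,sz}.

Here we prove that no computable rule gives the phase diagram for all boundary rates. Let $U\subset[0,1]^d$ be a union of balls listed by an algorithm. We construct an open ASEP whose left boundary rates depend affinely on $\theta\in[0,1]^d$ and whose steady current satisfies
$$
\lim_{N\to\infty}J_N(\theta)=
\begin{cases} J_0>0&\text{if }\theta\in U,\\ 0&\text{if }\theta\notin U.\end{cases}
$$
The bulk is exactly (\ref{bulk}), no rate depends on $N$, and the steady state is unique once the conserved densities are fixed. For $\theta\in U$ it reduces asymptotically to the Koornwinder steady state of \cite{cantini}. By choosing $U$ one can encode the halting problem, or obtain a Cantor set of transition points on a segment of boundary rates.

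The idea is as follows. Most sites are filled with an inert species, which presses the other particles against the ends of the lattice. A particle reaches the opposite end at a rate which is a power of $t$, and the exponent counts the particles in its way. We let a change of species take place only after a fixed number of such crossings, in the manner of Hopfield's kinetic proofreading \cite{hopfield}. This produces reactions whose rates are exponentials of prescribed linear forms in the particle numbers. With them we make one particle number perform an unbiased random walk. Its turning points spell a word, which is read by a macroscopic number of copies of a probabilistic automaton. When most copies accept, a plug is removed from the right end, a current flows, and the reactions slow down so much that these rare periods dominate the steady state.

Undecidability is known for spectral gaps and phase diagrams of quantum spin systems with specially designed bulk interactions \cite{cpw,bcw}, and for stationary measures of constrained random walks \cite{gamarnik}. We know of no such result for the ASEP. The automaton we use is assembled from classical ideas, which are credited in Appendix \ref{automata}.

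The paper is organized as follows. In Section \ref{model} we state Theorems \ref{main} and \ref{conseq} and define the reservoirs. In Section \ref{reduction} we reduce the ASEP to an effective Markov chain for the particle numbers. This chain is analyzed in Section \ref{analysis}. In Section \ref{current} we take the thermodynamic limit and compute the current.

\section{Markov matrix and boundary rates}\label{model}

\subsection{Statement of the results}

The Markov matrix is
$$
\cM=\sum_{i=1}^{N-1}{\bf e}_i+{\bf f}^{L}_1+{\bf f}^{R}_N ,
$$
where ${\bf e}_i$ generates the moves (\ref{bulk}) on the sites $i,i+1$, and ${\bf f}^L,{\bf f}^R$ are $r\times r$ Markov matrices. Suppose that the species are divided into \emph{classes} preserved by ${\bf f}^L$ and ${\bf f}^R$. As in \cite{cantini,cgdw}, the state space then splits into sectors with a given number of particles in each class. We fix rational densities for the classes and let $N\to\infty$ through the multiples of a common denominator.

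A set $U\subset[0,1]^d$ is \emph{effectively open} if it is the union of a recursively enumerable family of open balls of $[0,1]^d$ with rational centers and radii.

\begin{theorem}\label{main}
Let $U\subset[0,1]^d$ be effectively open. There is an integer $r$ such that for every $0<t<1$ one can find
\begin{itemize}
\item $r\times r$ Markov matrices ${\bf f}^R$ and ${\bf f}^L(\theta)$, the first rational and the second affine in $\theta\in[0,1]^d$ with rational coefficients;
\item five conserved classes with positive rational densities, one of which is a pair $\{\circ,\bullet\}$ of density $\eta$,
\end{itemize}
with the following properties. For every $\theta$ and all large $N$ the steady state $\Psi_N$ is unique, and the steady current of the species $\bullet$ satisfies
\be\label{limit}
\lim_{N\to\infty}J_N(\theta)=
\begin{cases}
\frac14(1-t)\,\eta\,(2-\eta)&\text{if }\theta\in U,\\
0&\text{if }\theta\notin U .
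\end{cases}
\ee
\end{theorem}

\begin{theorem}\label{conseq}
Fix $0<t<1$.
\begin{enumerate}
\item There is a family as in Theorem \ref{main}, with $d=1$, for which no algorithm can decide, given a rational $\theta$, which of the two values in eq.(\ref{limit}) is taken.
\item For each $d$ there is an integer $r(d)$ such that, if real coefficients are allowed in ${\bf f}^L$, Theorem \ref{main} holds with $r=r(d)$ for \emph{every} open subset $U$ of $[0,1]^d$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (1), let $U$ be the union of the intervals $(\frac1{i+1},\frac1i)$ such that the $i$-th Turing machine halts.

For (2), let $B_0,B_1,\dots$ list the rational balls. Let $O_i$ be the set of $z\in[0,1]$ for which the fractional part of $4^iz$ lies in $(\frac12,1)$. Apply Theorem \ref{main} to the effectively open set $\bigcup_iB_i\times O_i\subset[0,1]^{d+1}$. Given an open set $U$, fix $z$ by taking its $(i+1)$-st digit in base $4$ to be $2$ if $B_i\subset U$ and $1$ otherwise. The slice at $z$ is $U$.
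\end{proof}

The rest of the paper is devoted to the proof of Theorem \ref{main}. We start from the probabilistic automaton of Proposition \ref{prop-aut} in the Appendix. It has an alphabet $\{1,\dots,e\}$ and transition probabilities affine in $\theta$. The probability $\acc(w)$ that it accepts a word $w$ satisfies
\be\label{gap}
\sup_w\acc(w)=1\ \text{ if }\theta\in U,\qquad
\sup_w\acc(w)\le\varepsilon\ \text{ if }\theta\notin U .
\ee
The alphabet and the set of states do not depend on $\varepsilon$.

\subsection{The species}

Put
$$
I=6+2e,\qquad B=80(I+1)+11,\qquad K=20B,\qquad M=150B .
$$
Three more constants will be chosen, in this order: a small rational $\varepsilon$, a large integer $L$ and a small rational $\eta$. We set
$$
m=N/L,\qquad m'=\eta N\le m/2,\qquad H=10m,
$$
$$
x_j=(8j+4)H,\qquad X=8(I+1)H+m' .
$$
The five classes are the following.
\begin{itemize}
\item There are $m'$ \emph{carriers}, of species $\circ$ and $\bullet$.
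\item There are $X$ \emph{drivers}, of species $\su$ and $\sv$. The number of particles $\sv$ is denoted by $x$.
\item There are $m$ \emph{readers}, described below. One of their species is called $\sa$, and the number of particles $\sa$ is denoted by $A$.
\item There are $m$ \emph{gate particles}, of species $\so$ (open) and $\spl$ (plug). Their numbers are denoted by $G$ and $P$.
\item All the remaining particles have the inert species $\ast$.
\end{itemize}

A reader has an \emph{index} $j\in\{0,\dots,I\}$, which moves by $\pm1$. There is a single species of index $0$, and it holds the initial state of the automaton. A reader is \emph{alive} as long as its index, since it last left $0$, follows an itinerary
\be\label{itinerary}
0\nearrow 6+2\ell_1\searrow 2\nearrow 6+2\ell_2\searrow 2\nearrow\cdots,\qquad \ell_i\in\{0,\dots,e\}.
\ee
When it comes down to $2$ and $\ell_i\ge1$, it feeds the letter $\ell_i$ to its automaton. The value $\ell_i=0$ is an end marker: the reader becomes $\sa$ if its automaton has accepted, and dies otherwise. A reader also dies if it turns at any other index, and a reader $\sa$ dies at its next move. Dead readers keep moving, and are reset on arrival at $0$.

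The species of a reader records its index and, if it is alive, its direction, its last peak and the state of its automaton. Hence there are finitely many reader species. We call $\su,\sv,\so,\spl$ and the reader species the \emph{residents}.

\subsection{Rules}

A \emph{rule} $R$ consists of a resident $\sigma$ (its source), a probability distribution $P_R$ on the residents of the same class, and an exponent $E_R$. The rules are
\be\label{rules}
\begin{array}{l|l}
\text{rule}&E_R\\ \hline
\su\to\sv& X-m'-2m-2x\\
\sv\to\su&0\\
\sv\to\su&2m-8G\\
\text{a reader moves up to index }j&x_j-2x\\
\text{a reader moves down to index }j&-x_j\\
\spl\to\so&K(m-2A)\\
\so\to\spl&K(2A-m)
\end{array}
\ee
Each reader species has its own rules. We add idle rules $\sigma\to\sigma$ with $E_R=0$, so that every resident is the source of exactly two rules. The parameters $\theta$ and $\varepsilon$ enter only through the $P_R$.

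For every rule there are integers $h$ and $k_1,k_3,k_5\ge0$ such that
\be\label{expo}
8G+2MA+E_R=2(k_1G+k_3A-k_5x+hm).
\ee
Fix an even $k$ so large that $k_2=\frac k2+h-k_1$ and $k_4=\frac k2-h-k_3-k_5$ are nonnegative for all the rules. For each rule we introduce $k$ new species $\sq_1,\dots,\sq_k$, called \emph{probes}, of which $k_i$ have \emph{level} $i$ ($1\le i\le5$). For each resident or probe $\sigma$ we introduce a \emph{messenger} $\hat\sigma$. Probes belong to the class of the source of their rule, and $\hat\sigma$ belongs to the class of $\sigma$.

Writing $[i]$ for the probes of level $i$, we order the species as follows:
\begin{multline*}
\hat\su<\circ<\su<\ast<[5]<\sv<[4]<\sa<[3]<\text{other readers}\\
<[2]<\so<[1]<\bullet<\spl<\text{other messengers}.
\end{multline*}
Within each group the order is arbitrary. The number $r$ of species depends only on $U$. The species strictly between $\circ$ and $\bullet$ are called \emph{inner}.

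\subsection{The reservoirs}

The \emph{near end} of $\su$ is the left one. The near end of every other resident or probe is the right one. The opposite end is called \emph{far}. The nonzero boundary rates are of three kinds.
\begin{itemize}
\item \emph{Flips}: $\circ\to\bullet$ at the left and $\bullet\to\circ$ at the right, with rate $\eta$.
\item \emph{Deliveries}: $\hat\sigma\to\sigma$ at the near end of $\sigma$, with rate $1$.
\item \emph{Departures}: for each rule $R$, with source $\sigma$ and probes $\sq_i$,
\begin{align*}
&\text{at the far end:}&&\sigma\xrightarrow{1/2}\hat\sq_1,\qquad
\sq_i\xrightarrow{\ 1\ }\hat\sq_{i+1}\ \ (i<k),\qquad
\sq_k\xrightarrow{P_R(\sigma')}\hat\sigma',\\
&\text{at the near end:}&&\sq_i\xrightarrow{\ 1\ }\hat\sigma .
\end{align*}
\end{itemize}
Departures and deliveries are together called \emph{conversions}. Whenever a species can depart at some end, its total departure rate there is $1$. To carry out a rule a particle must make $k+1$ far departures in a row. A near departure sends it back to the source of the rule.

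\section{Reduction to an effective chain}\label{reduction}

In what follows $C$ denotes constants that depend only on $t$ and on the list of species, while $c>0$ may depend on everything except $N$. We write $Y\lesssim Z$ if $Y\le e^{C\eta N}Z$ for large $N$. This notation absorbs powers of $N$ and of $t^{-m'}$. Once $L$ is fixed, we take $\eta$ so small that all these factors $e^{C\eta N}$ are at most $t^{-m/4}$.

\subsection{The closed system}

On words with $n_\sigma$ letters $\sigma$, each move (\ref{bulk}) is reversible for the probability measure $\mu(\tau)\propto t^{\inv(\tau)}$, where $\inv$ counts inversions. For words of length $N$, with obvious notation,
\be\label{mallows}
\mu(\tau_1=\sigma)=t^{n_{<\sigma}}\frac{1-t^{n_\sigma}}{1-t^N},\qquad
\mu(\tau_N=\sigma)=t^{n_{>\sigma}}\frac{1-t^{n_\sigma}}{1-t^N}.
\ee
Given either event, the other $N-1$ letters again have the law $\mu$. The sorted word has probability at least $\prod_{i\ge1}(1-t^i)^r$. By \cite{bbhm}, the closed system has mixing time $O(N)$ in continuous time. Consequently, from any initial word,
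\be\label{sorting}
\mathbb P(\text{the sorted word is not reached by time }jCN)\le2^{-j}.
\ee

A \emph{ground state} is a sorted configuration with no messenger and no $\circ$. The \emph{free dynamics} consists of the bulk moves and the flips.

\begin{proposition}\label{waiting}
From any configuration without messengers, the free dynamics reaches a ground state in expected time $\lesssim1$. From any configuration, the full dynamics reaches a ground state or makes a conversion in expected time $\lesssim1$.
\end{proposition}

\begin{proof}
The messengers bound for a given end perform a closed ASEP by themselves, until the next conversion. So if a messenger is present, a conversion occurs in expected time $O(N)$. It remains to prove the first statement.

Switch off the right flips. Let $y_1<\dots<y_l$ be the positions of the particles $\circ$ and put
$$
V=\sum_{i=1}^l t^{-y_i/2}z^{\,l-i},\qquad z=2t^{-1/2}(1-\sqrt t)^{-2}.
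$$
The term of a particle which is free to jump left has relative drift at most $-(1-\sqrt t)^2$. A blocked particle adds to the drift at most its own term. If it is blocked by another $\circ$, that term is $t^{-1/2}/z$ times the preceding one. A left flip deletes the first term. Hence, while $l\ge1$, the drift of $\log(1+V)$ is at most $-\frac14(1-\sqrt t)^2+{\bf 1}(y_1=1)$.

Initially $\log(1+V)\le CN$, and the expected total time with $y_1=1$ is at most $m'/\eta=N$. So all the $\circ$ disappear in expected time at most $CN$, after which eq.(\ref{sorting}) applies. Finally, the clock of the right flips is silent for a time $CN$ with probability $e^{-C\eta N}$.
\end{proof}

\subsection{Two norms}

We describe a configuration by four data:
\begin{itemize}
\item $\omega_1$ gives the positions and species of the messengers, together with the number of plugs and of particles of each inner species;
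\item $\omega_2$ is the binary word (plug or not) that remains when the messengers are deleted;
\item $\omega_3$ gives the positions and species of the carriers when the plugs are deleted as well;
\item $\omega_4$ is the word formed by the inner particles.
\end{itemize}
For a nonnegative measure $f$ on configurations, of total mass $|f|$, put
$$
\|f\|=\sum_{\omega_1}\max_{\omega_2}\frac1{\mu(\omega_2)}\sum_{\omega_3}\max_{\omega_4}\frac{f}{\mu(\omega_4)},\qquad
\|f\|'=\sum_{\omega_1,\omega_2,\omega_3}\max_{\omega_4}\frac{f}{\mu(\omega_4)} .
$$
Then $|f|\le\|f\|'\le\|f\|\le e^{CN^2}|f|$. The point mass at a ground state has norms at most $C$.

\emph{The free dynamics increases neither norm.} Indeed $(\omega_1,\omega_2,\omega_3)$ is a Markov chain by itself. Given its path, $\omega_4$ evolves by bulk moves of which some are switched off, and these preserve $\mu$. In the same way $\omega_1$ is a Markov chain by itself and, given its path, the evolution of $\omega_2$ preserves $\mu$.

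Now let $f_T$ be the evolution of $f$ under the free dynamics, killed in such a way that the expected lifetime is at most $\Theta$ from every configuration. Then $|f_T|\le2^{-\lfloor T/2\Theta\rfloor}|f|$. Therefore, in either norm,
\be\label{green}
\int_0^\infty\|f_T\|\,dT\le CN^2\Theta\,\|f\| .
\ee

Next consider the flux of $f$ through a conversion, as a measure on the resulting configurations. A conversion deletes or appends one letter at an end of $\omega_2$, and also of $\omega_4$ if the species is inner. Let $i_<$ and $i_>$ be the numbers of inner particles below and above $\sigma$, and let $i_0$ be the number of inner particles and carriers. By eq.(\ref{mallows}) the norms get multiplied by at most $C$ times the following factors:
\be\label{factors}
\begin{array}{l|c|c}
&\|\cdot\|&\|\cdot\|'\\ \hline
\text{departure of an inner $\sigma$ at the left}&t^{i_<}&t^{i_<}\\
\text{departure of an inner $\sigma$ at the right}&t^{P+i_>}&t^{i_>}\\
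\text{departure of a plug}&t^{i_0}&1\\
\text{delivery of an inner $\sigma$ at the right}&t^{-P-i_>}&t^{-i_>}\\
\text{delivery of $\su$ or of a plug}&1&1
\end{array}
\ee

\subsection{A single departure}

An \emph{excursion} is a path from a ground state $g$ to the next visit to a ground state. The \emph{rate} of a set of excursions is their mean number per unit of time spent in $g$. Occupation measures are normalized in the same way. Put $\kappa=(1-t)/(2-t)$.

\begin{proposition}\label{onestep}
Let $g$ be a ground state. Consider a departure $\sigma\to\hat\sigma'$ of rate $b$, with $\sigma$ present in $g$, and let $\lambda$ be the probability (\ref{mallows}) of finding $\sigma$ at the corresponding end. Let $W_1$ be the rate of the excursions from $g$ in which this is the first departure, and $W_2$ the rate of those in which it is the only one. Then
$$
b\lambda\lesssim W_2\le W_1\lesssim b\lambda .
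$$
If $P\ge m/2$ then, up to factors $1+O(e^{-cN})$,
$$
W_1=\frac{\kappa\, b\lambda}{\mu(g)},\qquad
W_2=\begin{cases}\kappa W_1&\text{if $\sigma'$ is a probe,}\\ W_1&\text{otherwise.}\end{cases}
$$
\end{proposition}

\begin{proof}
The upper bound follows from Proposition \ref{waiting} and eqs.(\ref{green},\ref{factors}).

Let us first switch off the flips. Up to the first departure we then have the bulk dynamics with killing. By reversibility its occupation measure is $\mu(\tau)h(\tau)/\mu(g)$, where $h(\tau)$ is the probability of reaching $g$ from $\tau$ without being killed. So $W_1$ is $b\lambda/\mu(g)$ times the mean of $h$ when $\sigma$ is at the given end and the other particles have the law $\mu$. Since $h\le1$, the flux through the departure is bounded by $b\lambda/\mu(g)$ times this law.

We must therefore follow the bulk dynamics when one \emph{displaced} particle starts at an end and the others have the law $\mu$. A left departure requires a species above $\ast$ at site $1$. A right departure requires a species below $\bullet$ at site $N$. For each of these two thresholds, merge the species on either side of it, and promote the displaced particle to a new extreme species on its own side. The promotion does not alter the merged process. The promoted particle performs a biased random walk independent of the initial word. Given its path, the other particles keep the law $\mu$.

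Outside an event of probability $O(e^{-cN})$, the following then holds up to time $N^2$. No other particle on the offending side of the threshold comes within distance $m'/2$ of the end in question. If the displaced particle is on that side, it does not reach this end after having been at distance $m'/2$ from it. Hence only the displaced particle can depart, and only at the end where it starts. It leaves that end at rate $1$ and returns with probability $t+O(t^N)$, so its total time there is exponential with parameter $1-t+O(t^N)$. Up to $O(e^{-cN})$, it survives with probability $\kappa$ if it can depart there, and with probability $1$ if it cannot.

We apply this three times: to $h$, to the journey of the messenger, and to the delivered particle. The journey preserves the bound by a multiple of $\mu$ on the law of the other particles. By eq.(\ref{sorting}), each stage ends before time $N^2$ with probability $1-O(e^{-cN})$. This proves the formulas for $W_1$ and $W_2$ in the absence of flips, for every $P$.

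We now restore the flips. By eq.(\ref{sorting}), a fixed proportion of the excursions counted in $W_2$ last less than $CN$. Requiring the flip clock to be silent during them costs a factor $e^{-C\eta N}$, which gives the lower bound.

Finally let $P\ge m/2$. The first flip requires a particle other than a plug at site $N$, and the argument above applies to this third threshold as well. So killing at flips changes none of the three probabilities by more than $O(e^{-cN})$. It remains to bound the excursions with a flip before the first departure. Mark the first carrier that flips, and treat it as a new lowest species until it flips back at the left. This does not alter the unmarked process, and the marked particle can be recorded in $\omega_1$ like a messenger. As in eq.(\ref{factors}), its two flips multiply $\|\cdot\|$ by at most $Ct^P$ and $C$. These excursions therefore have rate $\lesssim t^{m/2}b\lambda$, which is negligible.
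\end{proof}

\subsection{Effective rates}

Let $n$ be a vector of numbers of residents, with totals $X$, $m$ and $m$ in the three classes. Let $g_n$ be the corresponding ground state without probes. Denote by $\nu_n$ the steady state of the free dynamics started at $g_n$.

\begin{proposition}\label{effective}
For $L$ large and $\eta$ small there are rates $w_R(n)$, which vanish if the source of $R$ is absent, with the following properties.
\begin{enumerate}
\item The three driver rules in eq.(\ref{rules}) have the rates
$$
1-t^{X-x},\qquad 1-t^x,\qquad (1-t^x)\,t^{2m-8G},
$$
up to factors between $t^{m/2}$ and $t^{-m/2}$. For $G\le m/2$ these factors are $1+O(e^{-cN})$.
\item A reader species which is present moves up to $j$ at rate $t^{x_j-x}$ and down to $j$ at rate $t^{x-x_j}$, up to factors between $t^{2m}$ and $t^{-2m}$.
\item When possible, $\spl\to\so$ and $\so\to\spl$ have the rates $t^{K(m-2A)}$ and $t^{K(2A-m)}$, up to factors between $t^{Bm}$ and $t^{-Bm}$.
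\item Any steady state $\Psi_N$ is within $o(1)$, in total variation, of the mixture of the $\nu_n$ with weights proportional to
\be\label{weights}
\tilde p(n)\,t^{-2MA}\,\zeta(n),\qquad t^{Bm}\le\zeta(n)\le t^{-Bm}.
\ee
Here $\tilde p$ is stationary for a chain whose rates out of each $n$ differ from the rates $w_R(n)P_R(\sigma')$ by at most $t^{N/2}$ in total.
\end{enumerate}
\end{proposition}

\begin{proof}
Call \emph{long excursion} a path from $g_n$ to the next ground state without probes. Call it a \emph{run} of $R$ if its first $2k+1$ conversions are
$$
\sigma\to\hat\sq_1\to\sq_1\to\hat\sq_2\to\dots\to\sq_k\to\hat\sigma',
$$
with all the departures at the far end.

\emph{The rate of runs.} Let $\lambda_0$ be the probability (\ref{mallows}) of finding $\sigma$ at its far end. Let $\lambda_i^L$ and $\lambda_i^R$ be the probabilities of finding $\sq_i$ at the left and at the right end. If $D_i$ particles lie above $\sq_i$ in the order, then
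$$
\lambda_i^L/\lambda_i^R=t^{N-1-2D_i}.
$$
For the levels $1,\dots,5$ the values of $D_i-m'$ are
$$
m-G,\qquad m,\qquad 2m-A,\qquad 2m,\qquad 2m+x .
$$
This is exact for the driver rules, since the rules $\sv\to\su$ have no probe of level $5$. For the other rules it holds up to an error of $1$. By eq.(\ref{expo}) we get
\be\label{product}
\lambda_0\prod_{i=1}^k\frac{\lambda^L_i}{\lambda^R_i}
=\lambda_0\;t^{k(N-1-2m'-3m)}\;t^{8G+2MA+E_R},
\ee
exactly for the driver rules and up to a bounded factor for the others.

In the ground state containing $\sq_i$, the first excursion with a conversion is chosen with probability proportional to its rate. The total rate of such excursions is that of the near departure of $\sq_i$, up to a factor $1+O(e^{-cN})$, because the far departures have rate $\lesssim t^{n_\ast}$. Consider the runs that visit a ground state with each of the $k$ probes. By Proposition \ref{onestep} their rate is both $\lesssim$ and $\gtrsim$ the quantity (\ref{product}). For a driver rule with $P\ge m/2$, it equals (\ref{product}) times $\kappa^{k+1}/(2\mu(g_n))$, up to a factor $1+O(e^{-cN})$.

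In the other runs, some probes $\sq_i$ depart in the same excursion in which they are delivered. By eqs.(\ref{green},\ref{factors}), such a delivery and departure together multiply $\|\cdot\|$ by a factor $\lesssim\lambda_i^L/\lambda_i^R$. They multiply $\|\cdot\|'$ by a factor $\lesssim t^P\lambda_i^L/\lambda_i^R$. In each excursion we estimate the first departure with $\|\cdot\|$ and then pass to the smaller norm $\|\cdot\|'$. We find that these runs have rate $\lesssim t^P$ times (\ref{product}). So they preserve the upper bound, and they are negligible if $P\ge m/2$.

Define $w_R(n)$ as the rate of runs of $R$ divided by
$$
\Phi(n)=\frac{\kappa^{k+1}}{2\mu(g_n)}\;t^{k(N-1-2m'-3m)}\;t^{n_{<\sv}+8G+2MA}.
$$
We have $n_{<\sv}=N-m'-2m-x$ and $n_{>\su}=N-X+x$. The difference $n_{<\sigma}-n_{<\sv}-x$ lies in $[0,m]$ for a reader and in $[0,3m]$ for a gate particle. Statements (1)--(3) now follow from eqs.(\ref{rules},\ref{mallows},\ref{product}).

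\emph{The remaining long excursions.} By Propositions \ref{waiting} and \ref{onestep}, the expected time until the next conversion or the end of the long excursion is at most $t^{-Cm}$, from any configuration. By eq.(\ref{factors}), a far departure multiplies $\|\cdot\|$ by at most $t^{N-Cm}$, and any other conversion by at most $t^{-Cm}$. With $j$ far departures there can be at most $j$ near departures and $2j$ deliveries. Hence, by eq.(\ref{green}), a $j$-th far departure occurs at rate at most
\be\label{many}
t^{\,j(N-Cm)} .
\ee
The same bound holds for the mass of the occupation measure between this far departure and the next one, or the end of the long excursion.

A long excursion with at most $k+1$ far departures changes $n$ only if it is a run. It then replaces $\sigma$ by $\sigma'$, which has the law $P_R$. Since $\Phi\ge t^{(k+1)N+Cm}$, for $L$ large the rate (\ref{many}) with $j=k+2$ is at most $\frac12t^{N/2}\Phi(n)$.

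Now watch the process only on the states $g_n$, and divide the rates out of $g_n$ by $\Phi(n)$. This gives a chain as in (4), with stationary measure $\tilde p(n)\propto\Psi_N(g_n)\Phi(n)$.

Finally $\Psi_N=\sum_n\Psi_N(g_n)\Gamma_n$, where $\Gamma_n$ is the occupation measure of the long excursions from $g_n$, including the time in $g_n$. Without conversions $\Gamma_n$ would equal $\nu_n/\nu_n(g_n)$. By Proposition \ref{waiting} and eq.(\ref{many}), the difference between the two has mass $o(1)$, and $1\le1/\nu_n(g_n)\lesssim1$. This gives eq.(\ref{weights}) with $\zeta(n)=t^{x-8G}\mu(g_n)/\nu_n(g_n)$.
\end{proof}

\section{Analysis of the effective chain}\label{analysis}

The \emph{effective chain} is the chain on the vectors $n$ with rates $w_R(n)P_R(\sigma')$, idle rules being omitted. We call \emph{steps} its jumps $x\to x\pm1$. The total rate of steps lies between $t^m$ and $t^{-7m}$. We label the readers, and whenever a reader rule is applied we choose the reader uniformly among those of the source species.

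A reader move is \emph{premature} if it goes up to $j$ while $x<x_j-H$, or down to $j$ while $x>x_j+H$. Premature moves have total rate at most $Ct^{8m}$. A reader of index $j$ is \emph{overdue} if $x\ge x_{j+1}+H$ or $x\le x_{j-1}-H$. Its species then moves at rate at least $t^{-8m}$.

A \emph{fault} is a premature move, a step made while some reader is overdue, or a jump $\spl\to\so$ made while $A\le m/5$. In every state the rate of faults is at most $Ct^m$ times the total rate of steps and reader moves. In an interval of time without steps or faults each reader moves in one direction only, so there are at most $Im$ reader moves. Consequently, during the first $m^4$ steps and from any initial state,
\be\label{faults}
\mathbb P(\text{some fault})=o(1),\qquad
\mathbb P(\text{at least $m/10$ faults})\le e^{-cm^2}.
\ee

Let $n^0$ be the state with $x=0$, $G=0$ and all readers at index $0$.

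\begin{proposition}\label{return}
From any state, the effective chain reaches $n^0$ within $O(m^2)$ steps with probability at least $\frac12$. The expected hitting time of $n^0$ is at most $t^{-2m}$.
\end{proposition}

\begin{proof}
By Proposition \ref{effective}(1), the odds of an up step against a down step are at most
\be\label{odds}
(1+O(e^{-cN}))\,\frac{1-t^{X-x}}{1-t^x} .
\ee
This holds also for $G>m/2$, where the third driver rule dominates. The products of the numbers (\ref{odds}) over intervals of $\{1,\dots,X-1\}$ are bounded. So $x$ reaches $0$ in $O(m^2)$ steps on average.

At $x=0$ every reader of positive index is overdue. With probability $1-o(1)$ all readers reach index $0$ before the next step. Then $A=0$, and by Proposition \ref{effective}(3) with probability $1-o(1)$ the number $G$ drops to $0$ before anything else happens. The mean waiting time for a step is at most $t^{-m}$, which gives the second statement.
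\end{proof}

In particular the effective chain has a unique stationary measure $p$. The ASEP also has a unique steady state, because it reaches some $g_n$ from every configuration, and every jump of the effective chain can be realized by a run.

\begin{proposition}\label{dichotomy}
For large $N$,
\begin{align*}
p(A\ge m/5)&\le t^{-10m}\,2^m\varepsilon^{m/10}&&\text{if }\theta\notin U,\\
p(A\ge 9m/10)&\ge t^{22Bm}&&\text{if }\theta\in U .
\end{align*}
\end{proposition}

\begin{proof}
Start the chain at $n^0$.

\emph{The word spelled by $x$.} Call a time \emph{low} if $x\le x_2+2H$ and \emph{high} if $x\ge x_6-2H$. A \emph{swing} is a maximal interval without low times that contains a high time. A swing \emph{spells} $\ell$ if the maximum of $x$ on it lies in $(x_{6+2\ell}-2H,\ x_{7+2\ell}+2H)$. These intervals are disjoint.

Call a reader \emph{reliable} if it has made no premature move. As long as there have been fewer than $m/10$ faults, a reliable reader of index $j$ satisfies
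\be\label{track}
x_{j-1}-2H<x<x_{j+1}+2H .
\ee
Indeed, suppose that $x\ge x_{j+1}+2H$. Since $x$ was last equal to $x_{j+1}+H$, the reader cannot have moved down to $j$. So it has been overdue for at least $H$ steps, each of which was a fault. The other inequality is symmetric.

By eq.(\ref{track}), a reliable reader has index at most $3$ at low times and at least $5$ at high times. Suppose that it is alive. Cut its itinerary (\ref{itinerary}) into \emph{trips}, which end at the descents to $2$. The first trip starts at its last arrival at $0$, or at time zero. Each trip begins and ends at a low time, and its peak is reached at a high time. During a trip the index is at least $5$ on a single interval of time. Hence each completed trip contains exactly one swing. By eq.(\ref{track}) and reliability, the swing in the $i$-th trip spells $\ell_i$.

Let $T_0$ be the last time at which $x\le x_0+H$. The first trip started no later than $T_0$. At $T_0$ the index was at most $1$, so the reader was still at the beginning of that trip. We conclude that all the reliable readers of species $\sa$ have read the \emph{same} word. It is the word spelled by the swings after $T_0$, up to the first end marker.

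We realize the random choices of the automata with independent uniform variables $\xi_{i,q}$. Reader $i$ uses $\xi_{i,q}$ for the first letter it reads while exactly $q$ swings have reached a high time. It uses fresh randomness for any further such letter. A reliable living reader then reads the $q$-th swing with $\xi_{i,q}$.

\emph{The case $\theta\notin U$.} Stop the chain when $A$ reaches $m/5$ or the number of faults reaches $m/10$. Until then $G<m/10$. So, given all the $\xi_{i,q}$ and the past, each step has the law of a step of the autonomous walk with odds $(1-t^{X-x})/(1-t^x)$, up to a factor $1+O(e^{-cN})$. After the stopping time continue $x$ as this autonomous walk. The joint law of the first $m^4$ steps and of the $\xi_{i,q}$ is then at most twice the law under which they are independent and the walk is autonomous.

Fix a sequence of steps and one of its swings. Consider the word spelled from that swing up to the next end marker, if there is such a word. By eq.(\ref{gap}), the probability that the $\xi_{i,q}$ make at least $m/10$ readers accept it is at most $2^m\varepsilon^{m/10}$. There are at most $m^4$ swings. If $A$ reaches $m/5$ with fewer than $m/10$ faults, then at least $m/10$ reliable readers have accepted.

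By Proposition \ref{return}, the chain returns to $n^0$ within $m^4$ steps with probability at least $1-e^{-cm^2}$. Together with eq.(\ref{faults}) this gives
$$
\mathbb P(A\text{ reaches }m/5\text{ before the return to }n^0)\le2m^4\,2^m\varepsilon^{m/10}+2e^{-cm^2}.
$$
To bound $p(A\ge m/5)$, multiply this by the rate of leaving $n^0$ and by the maximal expected hitting time of $n^0$. These are at most $2t^{-7m}$ and $t^{-2m}$.

\emph{The case $\theta\in U$.} Fix a word $\ell_1\cdots\ell_s$ accepted with probability at least $0.95$, and put $\ell_{s+1}=0$. Consider the event that $x$ first reaches $2H$ and then goes successively to
$$
x_{6+2\ell_1}+2H,\quad x_2-2H,\quad\dots,\quad x_{6+2\ell_{s+1}}+2H,\quad x_2-2H,
$$
never backtracking by more than $H$ on any leg.

In the absence of faults we have $A=G=0$ before the last descent. So $x$ reaches $2H$ in $O(m^2)$ steps on average, and its later steps are fair up to $O(e^{-cN})$. On the last descent they are dominated by such steps, by eq.(\ref{odds}), and this only helps. By Donsker's theorem and eq.(\ref{faults}), the event occurs within $O(m^2)$ steps and without faults with probability at least $c$. On it every reader reads the whole word and the end marker. By the law of large numbers $A\ge9m/10$ at the end, except with probability $o(1)$.

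Using Proposition \ref{return} and repeating the attempt, we see that the set $\{A\ge9m/10\}$ is reached from any state in expected time at most $t^{-2m}$. The total jump rate never exceeds $Ct^{-21Bm}$. So each visit to this set lasts at least $t^{21Bm}/C$ on average, and the claim follows.
\end{proof}

\section{Density and current}\label{current}

\subsection{The density of plugs}

For a set $S$ of states put
$$
Z(S)=\sum_{n\in S}p(n)\,t^{-2MA},
$$
and let $Z\ge1$ be the sum over all states. If $\theta\in U$, Proposition \ref{dichotomy} gives
\be\label{Apos}
Z(A<4m/5)\le t^{Mm/5-22Bm}Z=t^{8Bm}Z .
\ee
We now fix $\varepsilon$ so small that, if $\theta\notin U$, the same proposition gives
\be\label{Aneg}
Z(A>m/5)\le t^{8Bm}Z .
\ee

Next we show that the gate follows $A$. Consider the function
$$
F(n)=(m-G)\,t^{-2MA}\,{\bf 1}(A\ge4m/5).
$$
Its drift has mean zero under $p$. If $A\ge4m/5$ and $G<m$, the rule $\spl\to\so$ has rate at least $t^{-11Bm}$ and lowers $F$ by $t^{-2MA}$. The jumps that raise $F$ have total rate at most $Ct^{-Bm}$, and each raises it by at most $Cm\,t^{-2MA}$. Therefore
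\be\label{gate}
Z(A\ge4m/5,\ G<m)\le t^{8Bm}Z,\qquad Z(A\le m/5,\ G>0)\le t^{8Bm}Z .
\ee
The second bound comes in the same way from the function $G\,t^{-2MA}\,{\bf 1}(A\le m/5)$.

It remains to pass from $p$ to $\tilde p$. For a set $S$, let $\psi(n)$ be the expected integral of ${\bf 1}_S-p(S)$ along the effective chain, from $n$ until it hits $n^0$. The drift of $\psi$ is $p(S)-{\bf 1}_S$, and $|\psi|\le t^{-2m}$ by Proposition \ref{return}. Averaging this drift with respect to $\tilde p$ and using Proposition \ref{effective}(4), we find
$$
|\tilde p(S)-p(S)|\le2\,t^{N/2-2m}.
$$
For $L$ large this is less than $t^{(2M+8B)m}$. The factors $\zeta$ change ratios of weights by at most $t^{-2Bm}$. By eqs.(\ref{Apos}--\ref{gate}), the weights (\ref{weights}) therefore concentrate on
\be\label{conc}
\{P=0\}\ \text{ if }\theta\in U,\qquad\qquad \{P=m\}\ \text{ if }\theta\notin U .
\ee
In particular the density of plugs tends to $0$ in the first case and to $1/L$ in the second.

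\subsection{Thermodynamic limit of the current}

The current is $J_N=\eta\,\Psi_N(\tau_N=\bullet)$. By Proposition \ref{effective}(4) it suffices to compute it in the measures $\nu_n$ selected by eq.(\ref{conc}).

If $P=m$, the plugs perform a closed ASEP by themselves under the free dynamics. So $\nu_n(\tau_N=\bullet)\le t^m$ by eq.(\ref{mallows}), and $J_N\to0$.

If $P=0$, merge all the inner species into one. The free dynamics becomes the open ASEP with second class particles of density $\rho_\ast=1-\eta$. Up to a reflection and a change of the unit of time, this is the model of \cite{cantini} with parameters
$$
a=c=1-\frac{1-t}{\eta},\qquad b=d=0 .
$$
Thus after merging, $\Psi_N$ is within $o(1)$ in total variation of the Koornwinder steady state. By \cite{uchiyama} and \cite[Section 5]{cantini}, in our units the current of that model tends to $\frac14(1-t)(1-\rho_\ast^2)$ whenever
$$
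\frac{1+\rho_\ast}{\rho_\ast-1}<a,\,c<0 .
$$
Here the left side equals $1-2/\eta$, so the condition holds for small $\eta$. Since $1-\rho_\ast^2=\eta(2-\eta)$, we obtain eq.(\ref{limit}). This completes the proof of Theorem \ref{main}. \qed

\section{Conclusion}

We have shown that the integrable bulk of the multi-species ASEP, coupled to two single-site reservoirs, can have any open set as a conducting phase, and that its limiting current is not a computable function of the boundary rates. The simple phase diagrams found with matrix products and Koornwinder polynomials therefore depend on the choice of reservoirs. No algorithmic selection principle extends them to all boundary rates and conserved densities.

The reservoirs constructed here are not generic. Many of their rates vanish, the five conserved densities take special values, and we have not tried to make $r$ small. The steady state is selected on time scales exponential in $N$, so there is no conflict with hydrodynamic descriptions such as those of \cite{cz,sz}. Our proof does not cover $t=0$ or strictly positive boundary rates. It would be interesting to know whether the phase diagram is computable in these cases, and to find the smallest number of species for which it is not.

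\appendix

\section{Probabilistic automata}\label{automata}

A probabilistic automaton has a finite set of states, an initial state, an accepting state, and a stochastic matrix for each letter of a finite alphabet. We write $\acc(w)$ for the probability of being in the accepting state after reading the word $w$.

The undecidability of a gap like (\ref{gap}) is due to Condon and Lipton \cite{cl}. The following version with parameters uses three known ingredients: Matiyasevich's theorem \cite{mat}, Turakainen's rescaling of matrices to stochastic ones \cite{tur}, and amplification by repeated trials as in Freivalds \cite{freivalds} and Gimbert and Oualhadj \cite{go}.

\begin{proposition}\label{prop-aut}
Let $U\subset[0,1]^d$ be effectively open. There are a set of states and an alphabet such that, for every rational $0<\varepsilon<1$, eq.(\ref{gap}) holds for some transition probabilities which are affine in $\theta$ with rational coefficients.
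\end{proposition}

\begin{proof}
Describe the balls that form $U$ by their centers $(y_1/y_0,\dots,y_d/y_0)$ and radii $y_{d+1}/y_0$, with natural numbers $y_i$. By Matiyasevich's theorem every recursively enumerable set is Diophantine. So there is an integer polynomial $D(y_0,\dots,y_s)$ whose zeros in $\mathbb N^{s+1}$ project exactly onto these tuples $(y_0,\dots,y_{d+1})$. Put
$$
Q(y,\theta)=y_{d+1}^2\bigl(1-D(y)^2\bigr)-\sum_{i=1}^d(y_0\theta_i-y_i)^2 .
$$
Then $\theta\in U$ if and only if $Q(y,\theta)>0$ for some $y\in\mathbb N^{s+1}$. Write $Q=Q^+-Q^-$, where $Q^\pm$ have nonnegative coefficients.

We run two independent chains, labeled $+$ and $-$. Their states are the monomials in $(y,\theta)$ that divide a monomial of $Q$, and an absorbing failure state which receives all the probability not assigned below. Let $\Lambda$ be a large integer.
\begin{itemize}
\item The chain $\pm$ starts at a monomial with probability equal to its coefficient in $Q^\pm/\Lambda$.
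\item There is a \emph{shift letter} for each $y_i$. In both chains it sends a monomial $z$ to $z'$ with probability equal to the coefficient of $z'$ in $z|_{y_i\to y_i+1}/\Lambda$.
\item Each chain has its own \emph{toss letter}. If its monomial contains a factor $\theta_i$, the first such factor is deleted with probability $\theta_i$, and otherwise the chain fails. If there is no such factor nothing happens.
\end{itemize}

A \emph{trial} is a word in these letters. It is a success for $+$ if that chain ends at the monomial $1$. It is a success for $-$ if that chain ends at a monomial without $y$ variables. Suppose that the $i$-th shift letter occurs $y_i$ times. Then the two success probabilities satisfy
$$
a^+\le\Lambda^{-1-\sum y_i}\,Q^+(y,\theta),\qquad a^-\ge\Lambda^{-1-\sum y_i}\,Q^-(y,\theta),
$$
with equality if each toss letter occurs twice. So $a^+\le a^-$ for every trial if $\theta\notin U$, while $a^+>a^-$ for some trial if $\theta\in U$.

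Add a letter that ends a trial and restarts the chains, and a letter that ends a \emph{block} of trials. Two bits record whether all the completed trials of the current block were successes for $+$ and for $-$. At the end of a block the automaton rejects forever if all were successes for $-$. Otherwise, if all were successes for $+$, it accepts forever with probability $\varepsilon$. In the remaining cases it starts a new block. The initial monomials are drawn when the first letter of a trial is read, so the initial state is deterministic. Each letter involves at most one toss, so the transition probabilities are affine in $\theta$.

Let $\alpha^\pm$ be the product of the $a^\pm$ over a block. The block leads to acceptance with probability $\varepsilon\alpha^+(1-\alpha^-)$ and to rejection with probability $\alpha^-$. If $\theta\notin U$, the first is at most $\varepsilon$ times the second. Summing over the blocks gives $\acc(w)\le\varepsilon$. If $\theta\in U$, form a block by repeating a trial with $a^+>a^-$ many times. The ratio of the two probabilities is then as large as we wish. Repeating this block makes $\acc(w)$ arbitrarily close to $1$.
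\end{proof}

\end{document}
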